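# The ungluing bijection for tree-decorated quadrangulations is asymptotically a similarity on the tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fredes–Sepúlveda bijection splits a tree-decorated quadrangulation into a plane tree and a quadrangulation with a simple boundary. We prove a metric form of this bijection. If the tree has $m$ edges and the map has at least $cm^2$ faces, then the map metric on the tree is asymptotically $2\sqrt3\,\pi/\log m$ times the tree metric. In the critical regime this closes the gap between the known bounds on the diameter of the tree, and gives the constant, the limit law and the scaling limit.

## 1. Introduction

A *tree-decorated quadrangulation* is a pair $(Q,T)$, where $Q$ is a rooted planar quadrangulation with $f$ faces and $T$ is a subtree with $m$ edges containing the root edge. A *disc* is a quadrangulation with a simple boundary. We write $d_G$ for the graph distance in $G$.

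### Known results

**Theorem A** (Fredes–Sepúlveda [FS1]). *Cutting along $T$ is a bijection $(Q,T)\mapsto(T,B)$ onto the pairs made of a plane tree with $m$ edges and a disc with $f$ inner faces and perimeter $2m$.*

The stated purpose of this bijection is to understand distances. However, it preserves only the intrinsic metric $d_T$ of the tree. A geodesic of $Q$ may cross $T$ many times, so $d_Q$ mixes the two factors. The best previous result on $d_Q$ that I know of is the following.

**Theorem B** (Fredes–Sepúlveda [FS2, Theorem 1.2]). *Let $(Q,T)$ be uniform with $m\sim\sigma\sqrt f$. For all $\alpha>1$ and $\delta>0$, with probability tending to one,*
$$f^{1/4}/(\log f)^{\alpha}\le \operatorname{diam}(T,d_Q)\le\delta f^{1/4}.$$
*Consequently $Q$, rescaled by $f^{-1/4}$, converges to a Brownian disc whose boundary is collapsed to a point.*

### New results

**Theorem 1.** *Fix $c>0$, and let $m\to\infty$ with $f=f(m)\ge cm^2$. If $(Q,T)$ is uniform, then*
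$$\frac{\log m}{\sqrt m}\ \max_{u,v\in T}\Big|\,d_Q(u,v)-\frac{2\sqrt3\,\pi}{\log m}\,d_T(u,v)\Big|\longrightarrow0\quad\text{in probability.}$$

Let $\mathcal T$ be the continuum random tree coded by the normalised Brownian excursion. The contour function of $T$, divided by $\sqrt{2m}$, converges to this excursion (see [LG]). This gives the following.

**Corollary 2.** *The space $\big(T,\frac{\log m}{2\pi\sqrt{6m}}\,d_Q\big)$ converges in law to $\mathcal T$ for the Gromov–Hausdorff topology. If $m\sim\sigma\sqrt f$, then*
$$\frac{\log f}{f^{1/4}}\operatorname{diam}(T,d_Q)\longrightarrow 4\pi\sqrt{6\sigma}\,\operatorname{diam}\mathcal T\quad\text{in law.}$$

The largest difference between $d_Q$ and the metric of $B$ with its boundary collapsed equals $\operatorname{diam}(T,d_Q)$. So the corollary also gives the exact error with which the second factor of the bijection describes $Q$. We prove nothing for $m\gg\sqrt f$.

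### Idea of the proof

Suppose that at contour scale $\ell$ a tree edge effectively costs $\lambda\ll1$. A bottleneck of $B$ at this scale is worth using only if its width is $O(\lambda\sqrt\ell)$, which has probability of order $\lambda$. This suggests
$$\frac{d\lambda}{d\log\ell}=-\kappa\lambda^2,\qquad\text{and we shall find}\quad \kappa=\frac1{2\sqrt3\,\pi}.$$
Section 2 estimates bottlenecks. Sections 3–5 justify the equation in an infinite model. Section 6 returns to finite maps.

Exploration by layers goes back to Angel [An]. The order of the overshoot of one layer appears in [CC] and was used in [FS2]. Comparing finite and infinite models through ratios of counting formulas follows [BCFS, FS2].

Throughout, $C$ denotes constants that may change from line to line. For a boundary arc $K$, we write $K^{+r}$ for its $r$-neighbourhood along the boundary.

## 2. Bottlenecks in the half-plane

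### Facts used

**(F1)** [BG; AC, §2.2]. The number of discs with perimeter $2p$ and $v$ inner vertices is
$$N(v,p)=3^{v-1}\frac{(3p)!}{p!\,(2p-1)!}\,\frac{(2v+3p-3)!}{v!\,(v+3p-1)!}.$$
By Stirling's formula, when $p\to\infty$ and $p^2=O(v)$,
$$N(v,p)\sim \text{const}\cdot12^v54^p\,p^{1/2}v^{-5/2}e^{-9p^2/(4v)}.\tag{1}$$
Up to a constant, the right side is an upper bound for all $v\ge p^2$. Moreover
$$Z(2p):=\sum_vN(v,p)12^{-v}=\frac{8^p\binom{3p}{p}}{9(3p-1)(3p-2)}\asymp54^pp^{-5/2}.$$
A *Boltzmann disc* of given perimeter is chosen with probability proportional to $12^{-v}$.

**(F2)** [CM; AC, §2]. Let $H$ be the uniform infinite half-plane quadrangulation with simple boundary $\mathbb Z$, and let $d=d_H$. It is locally finite and one-ended, and its law is invariant under translation and reflection.

*Peeling* a boundary edge reveals the face on it. After any finite adapted sequence of peeling steps, the unexplored components are independent Boltzmann discs and one independent copy of $H$.

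The explored region with its finite holes filled is a *piece*, glued along an interval of $\mathbb Z$. A given piece that has $v$ vertices outside $\mathbb Z$ and changes the boundary length by $2p$ occurs with probability $12^{-v}54^{p}$.

**(F3)** [AC, §2.3]. For odd $j$ put $\beta_j=Z(j+1)54^{(1-j)/2}$, so that $\beta_{2p-1}\sim(3\pi)^{-1/2}p^{-5/2}$. In one peeling step:

- The face has two new vertices with probability $3/8$.
- It has one new vertex, and a third boundary vertex $j$ steps to the right, with probability $\beta_j/12$ for odd $j$ and $\beta_{j+1}/12$ for even $j\ge0$. The same holds on the left.
- It has no new vertex and cuts off arcs of odd lengths $j,j'$ with probability $\beta_j\beta_{j'}/54$, in each of three arrangements (both right, one on each side, both left).

The change of boundary length has mean $0$. The number $R$ of edges swallowed on the right has mean $1/2$.

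The probabilities sum to one, so $\sum\beta_j=3/2$. Hence
$$\mathbb P(R=2p-1)=\tfrac19\beta_{2p-1},\qquad \mathbb P(R=2p)\sim\tfrac5{36}\beta_{2p-1},\qquad\mathbb P(R\text{ odd})=\tfrac16.\tag{2}$$

### Upper bounds

An arc $K$ has an *$(r,w)$-escape* if some boundary vertex outside $K^{+r}$ is within graph distance $w$ of $K$.

**Lemma 3.** *In $H$, and in every Boltzmann disc, a given arc has an $(r,w)$-escape with probability at most $Cw/\sqrt r$. In $H$ the arc may be a half-line.*

*Proof.* We may assume that $w$ is a positive integer and, by monotone convergence, that $K$ is finite.

Call a *link* an edge between boundary vertices, or a two-edge path between them through an inner vertex. Cut along the link. The expected number of links between two vertices at boundary distance $j\le p$ is then
$$\frac{Z(j+1)Z(2p-j+1)}{Z(2p)}\quad\text{or}\quad\frac{Z(j+2)Z(2p-j+2)}{12\,Z(2p)},$$
according to the parity of $j$. In $H$ it is the limit as $p\to\infty$. In all cases it is $O(j^{-5/2})$.

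Let $\xi$ be the largest boundary distance from $K$ of a boundary vertex sharing a face with $K$. If $\xi\ge\ell$, then for $a=0$ or $a=\ell/2$ a link joins $K^{+a}$ to a vertex at distance at least $a+\ell/2$ from $K$. Summing over its endpoints gives $\mathbb P(\xi\ge\ell)\le C\ell^{-1/2}$.

Now explore by *layers*. Reveal all faces incident to $K_0=K$. In the unexplored component containing the boundary outside $K^{+r}$, let $K_1$ be the arc along the revealed faces, and repeat. This can be continued as long as the successive values of $\xi$ sum to at most $r$.

If $\xi_1+\dots+\xi_w\le r$, an escaping path must meet the disjoint arcs $K_1,\dots,K_w$ before it ends, so it is longer than $w$. The opposite event has probability at most $\sum_{l\le w}\mathbb E[\xi_l\wedge r]/r\le Cw/\sqrt r$. ∎

**Lemma 4.** *Let $w\ge1$, and let $I_1<\dots<I_4$ be finite intervals with gaps at least $3r$. The joint law of the four arrays $(d(x,y)\wedge w)_{x,y\in I_j}$ is within $Cw/\sqrt r$ of the product of its marginals, in total variation.*

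*Proof.* Explore $\lceil w\rceil$ layers around $I_1$. This determines the first array. Except with probability $Cw/\sqrt r$, the piece is glued inside $I_1^{+r}$. The rest of $H$ is an independent half-plane $H'$. By Lemma 3, except with probability $Cw/\sqrt r$, no path of length at most $w$ in $H'$ joins the other intervals to the piece. Their arrays are then those of $H'$. Repeat. ∎

**Lemma 5.** *Let $0<r'\le r$, and let $I,J,K$ be intervals at mutual distances at least $3r$, with $K$ finite. Then*
$$\mathbb P\big(d(I,J)\le w,\ K\text{ has an }(r',w')\text{-escape}\big)\le C\frac{w}{\sqrt r}\frac{w'}{\sqrt{r'}}+\frac C{\sqrt r}.$$

*Proof.* We may assume $w'\ge1$. Reveal one at a time, in order of distance, the faces having a vertex within distance $w'$ of $K$. Stop when a revealed face meets the boundary outside $K^{+r'}$. This happens if $K$ has the escape, and it has probability at most $Cw'/\sqrt{r'}$.

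Only the last face can meet $I^{+r}$ or $J^{+r}$. If it meets both, then $d(I^{+r},J^{+r})\le2$, which has probability at most $C/\sqrt r$. Otherwise one of them, say $I^{+r}$, lies untouched on the boundary of one unexplored component. Then $d(I,J)\le w$ forces an $(r,w)$-escape of $I$ in that component, and Lemma 3 applies conditionally. ∎

### Exact asymptotics

Let $c_0=\sqrt{2/(3\pi)}$.

**Lemma 6.** *If $w\to\infty$ and $w/\sqrt L\to0$, then*
$$\mathbb P\big(d((-\infty,0],[L,\infty))\le w\big)\sim c_0w/\sqrt L.$$

*Proof.* Start at the even vertex $-N$. Peel the edge to its left until this vertex leaves the boundary of the infinite component. Move to the next even vertex of $\mathbb Z$ still on that boundary, and repeat until a positive vertex $\zeta$ is reached.

The displacements are i.i.d., with the law of $2\lceil R/2\rceil$ given $R>0$. By (2), $\mathbb E[2\lceil R/2\rceil]=\frac12+\frac16=\frac23$. The renewal theorem shows that, in the limit $N\to\infty$,
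$$\mathbb P(\zeta=2p)=3\,\mathbb P(R\ge2p-1)\sim\tfrac12(3\pi)^{-1/2}p^{-3/2}.$$
Thus $\mathbb P(\zeta>L)\sim c_0L^{-1/2}$.

This procedure removes the faces incident to the even vertices of $[-N,0]$, together with the finite holes. So $\zeta$ increases with $N$ and stabilises, and the remaining half-planes decrease and stabilise on every ball. Their limit $H_1$ is a copy of $H$ independent of $\zeta$.

Let $A_0$ be the set of even vertices $\le0$. The boundary of $H_1$ consists of a half-line along removed faces, ending at $\zeta-1$ or $\zeta$, followed by the original boundary. Along that half-line the distances to $A_0$ alternate between $1$ and $2$. If $A_1$ is the set of its vertices at distance $1$, then $d(A_0,y)=1+d_{H_1}(A_1,y)$ for $y\in H_1$.

We can therefore iterate. After $l$ rounds, the rightmost vertex of $\mathbb Z$ on a removed face is $S_l$ or $S_l+1$, where $S$ is a random walk with steps distributed as $\zeta-1$. This vertex is within distance $l+1$ of $A_0$, and all vertices to its right are at distance at least $l+1$. So it suffices to prove that $\mathbb P(S_w>L)\sim c_0w/\sqrt L$.

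As $u\to0$ we have $1-\mathbb Ee^{-uS_1}\sim c_0\sqrt{\pi u}$. Hence, for each $u>0$,
$$u\int_0^\infty e^{-ux}\,\frac{\sqrt L}w\,\mathbb P(S_w>xL)\,dx=\frac{\sqrt L}{w}\big(1-\mathbb Ee^{-uS_w/L}\big)\longrightarrow c_0\sqrt{\pi u}.$$
The continuity theorem for Laplace transforms, with monotonicity in $x$, gives $\frac{\sqrt L}w\mathbb P(S_w>xL)\to c_0x^{-1/2}$. ∎

A *rectangle of size $s$* is a set $b=I\times J$, where $I$ and $J$ are intervals of $s$ integers and $J$ lies at least $s$ to the right of $I$. Put $w_b=d(I,J)$. Call $b$ *$\theta$-open* if $w_b\le\theta\sqrt s$.

**Lemma 7.** *Let $\theta\to0$ with $\theta\ge s^{-1/4}$.*

*(a) Two disjoint rectangles of sizes $s$ and $s'\le s$ are both $\theta$-open with probability at most $C\theta^{6/5}$.*

*(b) For fixed $j\ge2$, a rectangle $I\times(I+js)$ of size $s$ is $\theta$-open with probability $(1+o(1))\,c_0\nu_j\theta$, where*
$$\nu_j=(j-1)^{-1/2}-2j^{-1/2}+(j+1)^{-1/2}=\tfrac34j^{-5/2}(1+O(1/j)).$$

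*Proof.* (a) Put $\alpha=\theta^{1/5}$, $r=\lceil\alpha s\rceil$ and $w=\theta\sqrt s$. Each use of Lemma 5 below gives the bound $C\theta^2/\alpha$.

For $z\in\mathbb Z$, let $F_z$ be the event that $d(x,y)\le w$ for some $x,y$ with $|x-z|\le50r$ and $|x-y|\ge s$. Take $N=\lfloor s/(1000r)\rfloor$ points $z$ spaced by $200r$. The union of their events has probability at most $C\theta$, by Lemma 3. Each pairwise intersection has probability at most $C\theta^2/\alpha$, by Lemma 5 with $J$ a half-line. Bonferroni's inequality gives
$$\mathbb P(F_z)\le C(\theta\alpha+\theta^2/\alpha^2)\le C\theta^{6/5}.$$

Let $(x,y)\in I\times J$ and $(x',y')\in I'\times J'$ witness that the two rectangles are open. There are three cases.

- *One of $x',y'$ is more than $10r$ from both $x$ and $y$.* Cut each of the four intervals into $O(1/\alpha)$ parts of at most $r$ points. Apply Lemma 5 to the parts containing $x$, $y$ and that point, with $r'=\min(r,s'/2)$ and $w'=\theta\sqrt{s'}$. The total is at most $C\alpha^{-3}\theta^2/\alpha=C\theta^{6/5}$.
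- *Both $x'$ and $y'$ are within $10r$ of the same point of $\{x,y\}$.* Then $s'\le20r$, and $F_{\min I'}$ occurs.
- *$|x-x'|\le10r$ and $|y-y'|\le10r$.* Since $(x',y')\notin I\times J$, the event $F_z$ occurs for some endpoint $z$ of $I$ or $J$.

(b) Let $E(u,v)=\{d((-\infty,u],[v,\infty))\le w\}$. Write the two intervals as $(u_1,u_2]$ and $[v_1,v_2)$. The rectangle is open on $E(u_2,v_1)\setminus(E(u_1,v_1)\cup E(u_2,v_2))$. Both removed events contain $E(u_1,v_2)$. Inclusion–exclusion and Lemma 6 give the lower bound.

For the upper bound, tile the quadrant $(-\infty,u_2]\times[v_1,\infty)$ by rectangles of size $s$. Their constants sum to $\sum_{l,l'\ge0}\nu_{j+l+l'}=(j-1)^{-1/2}$. By (a) and Bonferroni's inequality, the probabilities for any fixed finite set of tiles sum to at most
$$\mathbb P(E(u_2,v_1))+o(\theta)=c_0(j-1)^{-1/2}\theta+o(\theta).$$
Subtract the lower bounds for the other tiles, and let the set of tiles grow. ∎

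## 3. The infinite model

Let $W$ be a two-sided simple random walk with $W_0=0$, independent of $H$. Put
$$\rho(x,y)=W_x+W_y-2\min_{[x,y]}W.$$
Then $\mathbb Z/\{\rho=0\}$ is a one-ended tree whose corners are the integers. The parent of a vertex is its neighbour with smaller $W$. Each edge is traversed by one down-step and one up-step of $W$. Let $P_{xy}$ be the tree path between the corners $x$ and $y$.

The *shortcut* $(x,y)$ is an extra edge of length $d(x,y)$ between the vertices of $x$ and $y$. Let $D$ be the distance in the tree with all shortcuts added.

The *spine* is the line of ancestors $v_0,v_1,\dots$ of the corner $0$. Let $\tau_g$ be the first time $x\ge0$ with $W_x=-g$. We use the standard bounds
$$\mathbb P(\tau_g\le\ell)\le\ell/g^2,\qquad\mathbb P(\tau_g>\ell)\le Cg/\sqrt\ell.\tag{3}$$

A *segment* $\sigma$ is a path from a vertex to one of its ancestors. Let $I_\sigma$ and $I'_\sigma$ be the smallest intervals containing the down-traversals and the up-traversals of its edges, respectively. Deleting the edges of $\sigma$ leaves one component for each of its vertices. The components of its two ends are the *sides* of $\sigma$. The other components form its *inside*.

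Fix $A\ge1$. For a large parameter $t$ put
$$\varepsilon=A/t,\qquad q=\lceil\exp(t^{0.01})\rceil.$$
Every negative power of $q$ is eventually smaller than every negative power of $t$. A segment $\sigma$ of length $k\ge\exp(t^{0.05})$ has two costs.

- **The upper cost $X(\sigma)\le k$** is the distance between the ends of $\sigma$ when we allow only shortcuts with both corners in $I_\sigma$ or both in $I'_\sigma$. It is defined for all $k$, does not depend on $A$ or $t$, and is subadditive under concatenation.
- **The lower cost $Y(\sigma)\le\varepsilon k$.** The first and last $\lceil k/q\rceil$ edges of $\sigma$ form its two *margins*, and the rest is its *core*. Give every tree edge length $\varepsilon$ and allow all shortcuts. Then $Y(\sigma)$ is the distance between the two sides of the core. There is one exception: $Y(\sigma)=0$ if, for a margin $\mu$, the interval $I_\mu$ or $I'_\mu$ has length at most $k^2/q^3$. For a fixed spine segment, the exception has probability $O(1/q)$.

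The $D$-distance between the sides of $\sigma$ lies between $Y(\sigma)$ and $X(\sigma)$.

**Lemma 8.** *Let $(V,w)$ be $(X,k)$ or $(Y,\varepsilon k)$. There is a number $\lambda_V(k)$ such that*
$$\big|\mathbb EV([v_i,v_{i+k}])-k\lambda_V(k)\big|\le Cw\sqrt{w/i}.\tag{4}$$
*Moreover, any fixed consecutive spine segments $\sigma_1,\dots,\sigma_q$ of length $k$ satisfy*
$$\mathbb E\Big|\sum_lV(\sigma_l)-qk\lambda_V(k)\Big|\le Ckq^{3/4}.\tag{5}$$

*Proof.* Let $\sigma,\sigma'$ be spine segments of length $k$, at distance at least $g\ge w$ from each other and from $v_0$. Put $r=gw$. By (3), their four intervals have gaps at least $5r$, except with probability $Cw/g$.

The value $V(\sigma)$ involves only shortcuts $(x,y)$ of length less than $w$ for which $[x,y]$ meets $I_\sigma\cup I'_\sigma$. Condition on $W$ and apply Lemma 3 to half-lines. Except with probability $Cw/\sqrt r$, each such shortcut has both corners in $I_\sigma^{+r}$ or both in $(I'_\sigma)^{+r}$. Then $V(\sigma)$ is a fixed function of the increments of $W$ on $I_\sigma,I'_\sigma$ and of the arrays $d\wedge w$ on the two enlarged intervals.

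The walk increments for $\sigma$ and for $\sigma'$ are independent and identically distributed. By Lemma 4, the law of $(V(\sigma),V(\sigma'))$ is within $C\sqrt{w/g}$ of the law of an i.i.d. pair, and this law does not depend on the positions of the segments.

So the means form a Cauchy sequence, which gives (4). Also, the expected product of the two deviations from $k\lambda_V(k)$ is $O(k^2\sqrt{k/g})$. Summing over pairs bounds the second moment of the quantity in (5) by $Ck^2q^{3/2}$. ∎

A *block* is a segment of length $k$ whose ends have $W$-values divisible by $k$. A *superblock* is defined in the same way with $qk$. For a segment $\Gamma$, let $V[\Gamma]$ be the sum of $V$ over the blocks contained in $\Gamma$, and put
$$\operatorname{err}(\Gamma)=\big|V[\Gamma]-\lambda_V(k)|\Gamma|\big|.$$
Then
$$\operatorname{err}(\Gamma)\le2qk+\sum_{\text{superblocks }\Sigma\subset\Gamma}\operatorname{err}(\Sigma).\tag{6}$$

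For $x\ge0$, let $\Gamma_x$ be the segment from $x$ to the spine. It ends at $v_{g(x)}$, where $g(x)=-\min_{[0,x]}W$. Its length is $h(x)=W_x+g(x)$.

Fix $g,h\ge0$. Let $F\ge0$ be a function of $H$ and of the increments of $W$ after time $\tau_g$, both seen from $x$. Then
$$\sum_{x\ge0}\mathbb E\big[F;\ g(x)=g,\ h(x)=h\big]=2\,\mathbb EF.\tag{7}$$
On the right, $x=0$, and the walk is read backwards until just before it first hits $-h-1$. Indeed, reversing the path from $\tau_g$ to $x$ and appending one down-step gives a first-passage path to $-h-1$, of half the probability.

## 4. One change of scale

**Proposition 9.** *Fix $A\ge1$ and $\eta>0$. For all large $t$, the following hold whenever $k\ge\exp(t^{0.05})$ and $\Delta:=2\log(n/k)\in[t^{0.08},2t^{0.08}]$.*

*(a) If $\lambda_X(k)\ge\varepsilon$, then $\lambda_X(n)\le\lambda_X(k)\big(1-(\kappa A-\eta)\Delta/t\big)$.*

*(b) $\lambda_Y(n)\ge\lambda_Y(k)-\kappa\lambda_Y(k)^2\Delta-\eta\Delta/t^2$.*

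In this section $P=[v_i,v_{i+n}]$ with $i\ge n^2q^4$. All estimates are uniform in $i$, and at the end we let $i\to\infty$.

### 4.1 A good event

Let $\mathcal G_1$ be the event that:

- $I_P$ and $I'_P$ have length at most $n^2q^2$, and
- within distance $n^2q^3$ of them, every interval of length $\ell\ge n^2\exp(-t^{0.09})$ has $\rho$-diameter at most $t^{0.05}\sqrt\ell$.

By (3), except with probability $C/q$, this neighbourhood of $I_P$ lies in the $2n^2q^6$ steps following the stopping time $\tau_{i-nq^2}$. There it suffices to check $O(q^6\exp(t^{0.09}))$ intervals, each of which fails with probability at most $C\exp(-t^{0.1}/C)$. The left side is symmetric. So $\mathbb P(\mathcal G_1^c)\le C/q$.

Let $\mathcal G\subset\mathcal G_1$ require in addition that $|x-y|\le3n^2q^2$ whenever $d(x,y)\le n$ and $[x,y]$ meets $I_P\cup I'_P$. Lemma 3 for half-lines gives $\mathbb P(\mathcal G^c)\le C/q$.

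### 4.2 Boxes

Fix an integer $M\ge4$. Take the dyadic intervals of $\mathbb Z$, translated by an independent shift that is uniform modulo a power of two exceeding $n^2q^2$.

A *box* is a rectangle $b=I\times J$ of dyadic intervals of size $s$, with $J=I+js$ and $j\ge M$, such that the dyadic parents of $I$ and $J$ are fewer than $M$ positions apart. Every $j\in[M,2M-2]$ gives a box, and no $j\ge2M$ does. The boxes partition the pairs with $y-x\ge M$. We use them on the positive half-line, and their mirror images on the negative half-line.

The *span* of $b$ is $[\min I,\max J]$. The box *covers* a tree edge if its span contains a traversal of that edge. Each edge is covered by $O(M^2)$ boxes of each size. We write:

- $\omega_b$ for the $\rho$-diameter of the span;
- $o_b$ for the sum of the $\rho$-diameters of $I$ and $J$;
- $G_{xy}$ for the number of spine edges of $P_{xy}$ minus the number of its other edges;
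- $x_b=\min I$, $y_b=\min J$, $P_b=P_{x_by_b}$ and $G_b=G_{x_by_b}$.

For $(x,y)\in b$ we have $|G_{xy}-G_b|\le o_b$. A direct computation gives, for $0\le x<y$,
$$(G_{xy})_+=\big(W_x-W_y-2h(x)\big)_+.\tag{8}$$

A box is *relevant* if $k^2/q^4\le s\le n^2q^2$ and its span meets $I_P\cup I'_P$. It is *active* if it is relevant and $w_b\le\varepsilon\omega_b$. Put $\theta=\varepsilon t^{0.05}\sqrt{2M}$. On $\mathcal G_1$, active boxes are $\theta$-open.

Let $\mathcal B$ be the set of boxes that cover an edge of $P$, have their span inside $I_P$ or $I'_P$, and satisfy
$$k^2q^4\le s\le n^2/q^2,\qquad\omega_b\le t^{0.05}\sqrt{2Ms}.$$
The number of these sizes is $(1+o(1))\Delta/\log2$.

A box in $\mathcal B$ has $h(x_b)<\omega_b$. Let $F_b\ge0$ depend on $H$ and on the increments of $W$ on the span. For given $s$ and $j$, identity (7) gives
$$\mathbb E\sum_{b\in\mathcal B\text{ of type }(s,j)}F_b\le\frac{Cn}s\,\mathbb E[\omega F],\tag{9}$$
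where the right side refers to one fixed rectangle. In particular, summing over the boxes of $\mathcal B$ of size $s$,
$$\mathbb E\sum_b1\le C_Mn/\sqrt s,\qquad\mathbb E\sum_b\omega_b\le C_Mn.\tag{10}$$
Lemmas 3 and 7(b) give, uniformly for $0\le w\le\theta\sqrt s$,
$$\mathbb P(w_b\le w)=(1+o(1))\,c_0\nu_j\,w/\sqrt s+O(t^{-2}).\tag{11}$$

### 4.3 Four estimates

Call a quantity *small* if its expectation on $\mathcal G$ is at most $(CM^{-1/2}+o(1))\,n\Delta/t^2$ in absolute value. Here $C$ depends only on $A$, and $o(1)$ refers to $t\to\infty$ with $A$ and $M$ fixed.

**(E1)** *For $0\le a\le\varepsilon$, the difference $\sum_{b\in\mathcal B}(aG_b-w_b)_+-\kappa a^2n\Delta$ is small.*

The sum is always at most $C_M\Delta n$, since each edge of $P$ is covered by at most $C_M\Delta$ boxes of $\mathcal B$. So we may ignore the restriction to $\mathcal G$. Integrating (11) gives
$$\mathbb E[(aG_b-w_b)_+\mid W]=(1+o(1))\frac{c_0\nu_ja^2(G_b)_+^2}{2\sqrt s}+O(t^{-2}\varepsilon\omega_b).$$
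The error terms have a small sum, by (10).

For the main term use (7) and (8). Requiring the span to lie in $I_P$ affects only $O(n/\sqrt q)$ values of $g(x_b)$. The bound on $\omega_b$ changes the moments by a factor $1+o(1)$. So, for each $(s,j)$ with $j\le2M-2$ and each half-line,
$$\mathbb E\sum_b(G_b)_+^2\sim\frac ns\sum_{h\ge0}2\,\mathbb E(W_{js}-2h)_+^2\sim\frac n{3s}\,\mathbb E(W_{js})_+^3\sim\frac{n}{3s}\sqrt{\frac2\pi}\,(js)^{3/2}.$$
For $j=2M-1$ this is an upper bound. Finally, $\sum_j\nu_jj^{3/2}=\frac34\log2+O(1/M)$. Summing over sizes and both half-lines gives $(1+O(1/M)+o(1))\,a^2n\Delta$ times
$$2\cdot\frac{c_0}2\cdot\frac13\sqrt{\frac2\pi}\cdot\frac34=\frac1{2\sqrt3\,\pi}=\kappa.$$

**(E2)** *The sum of $\varepsilon o_b$ over active $b\in\mathcal B$ is small.*

We have $\mathbb E[\omega^2o]\le CMs^{3/2}$. By (9) and (11), each size contributes at most
$$CM\,\frac ns\,\frac{\varepsilon^2\,\mathbb E[\omega^2o]}{M^{5/2}\sqrt s}+C_Mnt^{-3}\le Cn\varepsilon^2M^{-1/2}+C_Mnt^{-3}.$$

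**(E3)** *For $V=X$ or $Y$, put*
$$e_b=k+\max_{(x,y)\in b}\big(\operatorname{err}(P_{xy}\cap P)+\operatorname{err}(\Gamma_x)+\operatorname{err}(\Gamma_y)\big).$$
*Then $\sum_{b\in\mathcal B}e_b$ is small, and so is $\operatorname{err}(P)$.*

By (10), $qk\,\mathbb E|\mathcal B|\le C_Mn/q$. Each superblock of $P$ is involved for at most $C_M\Delta$ boxes. So (5) and (6) handle all terms on the spine.

For the other terms, note that $|\operatorname{err}(\Gamma_x)-\operatorname{err}(\Gamma_z)|\le2\rho(x,z)+2k$. Average over $z$ in a subinterval of $I$ of length $st^{-10}$ containing $x$. On $\mathcal G_1$ this gives
$$\max_{x\in I}\operatorname{err}(\Gamma_x)\le \frac{Ct^{10}}s\sum_{z\in I}\operatorname{err}(\Gamma_z)+2t^{-4}\sqrt s+2k,$$
and likewise for $J$. The last two terms have a small sum, by (10).

Each $z$ occurs for $O(M)$ boxes of size $s$, and it satisfies $h(z)\le t\sqrt s$. The costs of the blocks in $\Gamma_z$ depend only on $H$ and on the walk after $\tau_{g(z)}$. By (5), (6) and (7), the first term therefore contributes, for each size, at most
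$$C_M\frac{t^{10}n}{s}\sum_{h\le t\sqrt s}(hq^{-1/4}+qk)\le C_M\,n\,t^{12}q^{-1/4}.$$

**(E4)** *Condition on the grid and on a walk in $\mathcal G_1$. For $b\in\mathcal B$ and any tree edge, the probability that $b$ is active and another active box covers this edge is at most $\chi:=C_M\Delta\theta^{6/5}$. Moreover, $\varepsilon\chi\sum_{b\in\mathcal B}(\omega_b+k)$ is small.*

There are $O(\Delta)$ relevant sizes, so the first claim follows from Lemma 7(a). The second follows from (10), since $t\chi=O(t^{-0.06})$.

### 4.4 Proof of Proposition 9(a)

Let $a=\lambda_X(k)\ge\varepsilon$. Consider the boxes $b\in\mathcal B$ with $w_b<\varepsilon G_b$. They are active. Let $\Pi_b$ be the segment of $P$ covered by $b$. Discard $b$ if another active box covers an end edge of $\Pi_b$. The remaining segments $\Pi_b$ are edge-disjoint. By (E4), the sum of $\varepsilon G_b-w_b$ over the discarded boxes is small.

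For each remaining box choose $(x,y)\in b$ with $d(x,y)=w_b$. Travel along $P$. Whenever $G_{xy}>0$, replace $P_{xy}\cap P$ by $\Gamma_x$, the shortcut $(x,y)$, and $\Gamma_y$.

Each segment $\Gamma$ of this route can be crossed at cost at most $X[\Gamma]+2k$, using only shortcuts allowed for $X(P)$. Compared with the bound $X[P]+2k$, the detour therefore saves at least
$$aG_{xy}-w_b-6e_b\ \ge\ \frac a\varepsilon\,(\varepsilon G_b-w_b-\varepsilon o_b)-6e_b.$$
If $G_{xy}\le0$, the right side is negative, so it remains a valid lower bound on the saving.

Apply (E1) with $\varepsilon$ in place of $a$, and then (E2) and (E3). Off $\mathcal G$ use $X(P)\le n$. We obtain
$$\mathbb EX(P)\le an-\frac a\varepsilon\Big(\kappa\varepsilon^2-\frac{CM^{-1/2}+o(1)}{t^2}\Big)n\Delta.$$
Taking $M$ large proves (a). ∎

### 4.5 Proof of Proposition 9(b)

Let $a=\lambda_Y(k)\le\varepsilon$, and give tree edges length $\varepsilon$. Let $\gamma$ be a shortest path between the two sides of $P$. We may assume that all its shortcuts satisfy $d(x,y)<\varepsilon\rho(x,y)$. Its intermediate vertices are inside $P$. So, on $\mathcal G$, each of its shortcuts with $|x-y|>k^2/q^3$ belongs to an active box. We work on $\mathcal G$.

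A box *touches* a block if it covers one of the two end edges of the block. A block of $P$ is *free* if no active box touches it. A block $\sigma$ is *private* to an active $b\in\mathcal B$ if $\sigma\subset P_{xy}$ for all $(x,y)\in b$ and no other active box touches $\sigma$.

Define a family $\mathcal F$ of blocks. It contains all free blocks. For each active $b\in\mathcal B$ that has a private block in $P$, count the shortcuts of $\gamma$ belonging to $b$.

- If the count is even, add the private blocks of $b$ that lie in $P$.
- If it is odd, call $b$ *odd* and add the private blocks of $b$ that lie in $\Gamma_{x_b}$ or $\Gamma_{y_b}$.

*Claim 1. If $\sigma\in\mathcal F$ and $Y(\sigma)>0$, then $\gamma$ has a subpath inside $\sigma$ of length at least $Y(\sigma)$.*

If $\sigma$ is private to $b$, delete from $\gamma$ the shortcuts belonging to $b$. Each of them joins the two sides of $\sigma$. The ends of $\gamma$ are on opposite sides of $\sigma$ if $\sigma\subset P$, and on the same side otherwise. By parity, one of the remaining subpaths joins the two sides of $\sigma$. If $\sigma$ is free, $\gamma$ itself does.

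Within this path take a minimal subpath joining the two sides of the core. Its length is at least $Y(\sigma)$. It lies inside $\sigma$ unless one of its steps is a shortcut $(x,y)$ with a whole margin in $P_{xy}$. Since $Y(\sigma)>0$, such a shortcut has $|x-y|>k^2/q^3$. It would then belong to an active box, other than $b$, that touches $\sigma$. This is impossible.

*Claim 2. The blocks of $\mathcal F$ have disjoint insides.*

This is clear for two blocks on one segment.

Let $b$ be odd. Suppose that $\Gamma_{x_b}$ or $\Gamma_{y_b}$ meets the spine at an interior vertex of a block $\sigma\subset P$. The segment $P_b\cap P$ starts at that vertex and contains a whole block, so $b$ touches $\sigma$. Hence $\sigma\notin\mathcal F$.

Finally, let $\sigma,\sigma'\in\mathcal F$ be off the spine, private to $b,b'$, with intersecting insides. Their last edges lie on a common line of ancestors. Say that the last edge of $\sigma$ is at least as close to the spine. Then it lies in $P_{b'}$, so $b'$ touches $\sigma$ and $b'=b$. The two blocks thus lie on one segment, and $\sigma=\sigma'$. This proves Claim 2.

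The tree path of a shortcut from an odd box contains a whole block of $P$. So that shortcut does not have both ends inside one block of $\mathcal F$. Together with the two claims, this gives
$$|\gamma|\ge\sum_{\sigma\in\mathcal F}Y(\sigma)+\sum_{b\text{ odd}}w_b.\tag{12}$$

Let $N_0$ be the number of blocks of $P$ touched by an active box outside $\mathcal B$. For active $b\in\mathcal B$, consider the blocks that lie in $P_b$, or that lie in $P$ and are touched by $b$. Let $N_b$ be the number of these that are not private to $b$. Since $Y(\sigma)\le\varepsilon k$, inequality (12) implies
$$|\gamma|\ge Y[P]-\sum_{b\in\mathcal B}(aG_b-w_b)_+-\sum_{b\in\mathcal B}e_b-\varepsilon kN_0-\varepsilon k\sum_{b\in\mathcal B\text{ active}}N_b.\tag{13}$$
We show that the last two terms are small.

There are $O(1+\omega_b/k)$ blocks considered for $b$. At most $O(1+o_b/k)$ of them fail to lie in every $P_{xy}$ with $(x,y)\in b$. Each of the others is private unless another active box touches it. So the last term is small, by (E2), (E3) and (E4).

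Boxes counted in $N_0$ are of two kinds.

- The size is outside the range allowed in $\mathcal B$. There are $O(\log q)$ such relevant sizes. By Lemma 3 these boxes contribute at most $C_M\varepsilon n\theta\log q=O(nt^{-2+0.06})$, which is small.
- The span contains an endpoint of $I_P$ or $I'_P$, and $s\le n^2/q^2$. These boxes cover only spine edges within $n/\sqrt q$ of an end of $P$, so their contribution is small.

Now (13), (E1) and (E3) give
$$\mathbb E|\gamma|\ge an-\kappa a^2n\Delta-(CM^{-1/2}+o(1))\,n\Delta/t^2.$$
The same proof applies when $P$ is the core of a segment of length $n$, which changes its length by a factor $1-O(1/q)$. The exception in the definition of $Y$ costs another $O(n/q)$. Taking $M$ large proves (b). ∎

## 5. Iteration

**Proposition 10.**

*(a) $\limsup_{n\to\infty}(2\log n)\,\lambda_X(n)\le1/\kappa$.*

*(b) If $2\log n\sim t\to\infty$, then $\liminf t\lambda_Y(n)\ge A/(1+\kappa A)$.*

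*Proof.* (a) Fix $A>1/\kappa$, a small $\delta>0$ and a large $t_*$. Working backwards from $n$, choose $k_0<\dots<k_L=n$ such that $t_l=2\log k_l$ satisfies
$$t_0\in[t_*,2t_*],\qquad\Delta_l:=t_{l+1}-t_l\in[t_l^{0.08},2t_l^{0.08}].$$
Put $u_l=t_l\lambda_X(k_l)$.

If $u_l\ge A$, Proposition 9(a) with $t=t_l$ gives $u_{l+1}\le u_l(1-\delta\Delta_l/t_l)$. If $u_l<A$, subadditivity gives $\lambda_X(k_{l+1})\le\lambda_X(k_l)+k_l/k_{l+1}$, so $u_{l+1}\le A+\delta$. Since $u_0\le2t_*$ and $\sum_l\Delta_l/t_l\to\infty$, we get $\limsup u_L\le A+\delta$.

(b) Here $t$ stays fixed during the iteration. Start from $k_0=\lceil\exp(t^{0.05})\rceil$.

Use the event $\mathcal G$ of §4.1 for a segment of length $k_0$. It now controls intervals of every length. Take $M=4$. A shortcut with $d(x,y)<\varepsilon\rho(x,y)$ has $|x-y|>1/\varepsilon$, so it belongs to a box. If it bypasses a core edge, then on $\mathcal G$ this box is $\theta$-open and has size at most $k_0^2q^2$. By Lemma 3, a given core edge can be bypassed with probability $O(\theta t^{0.05}+1/q)=o(1)$. Every other core edge must be crossed at cost $\varepsilon$. Hence $t\lambda_Y(k_0)\to A$.

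Choose $k_0<\dots<k_L=n$ with steps $\Delta_l\in[t^{0.08},2t^{0.08}]$, and put $u_l=t\lambda_Y(k_l)\in[0,A]$. Proposition 9(b) gives
$$u_{l+1}\ge u_l-(\kappa u_l^2+\eta)\Delta_l/t.$$
The right side is increasing in $u_l\le A$, and $\sum_l\Delta_l/t\to1$. Compare with Euler's scheme for $u'=-\kappa u^2-\eta$ on $[0,1]$, started at $u(0)=A$. Letting $\eta\to0$ gives $A/(1+\kappa A)$. ∎

From now on, $t=\log m$ and $\lambda=1/(\kappa t)=2\sqrt3\,\pi/\log m$.

**Proposition 11.** *Fix $\delta>0$. With probability tending to one as $m\to\infty$, the following hold.*

*(a) Every segment $\Gamma$ with $|\Gamma|\le\sqrt m/\delta$ that starts from a corner in $[0,2m]$ satisfies $X(\Gamma)\le\lambda|\Gamma|+\delta\lambda\sqrt m$.*

*(b) Let $i=\lfloor\delta\sqrt m\rfloor$. For every positive multiple $n\le\sqrt m/\delta$ of $i$, the sides of $[v_i,v_{i+n}]$ are at $D$-distance at least $(1-\delta)\lambda n$.*

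*Proof.* (a) Let $k=\lfloor\sqrt m/q^2\rfloor$. Proposition 10(a) gives $\lambda_X(k)\le(1+o(1))\lambda$.

Take about $t^{10}$ equally spaced corners in $[0,2m]$. With probability tending to one, every corner in $[0,2m]$ is within $\rho$-distance $t^{-4}\sqrt m$ of one of them. For each chosen corner, cut the first $2\sqrt m/\delta$ edges of its line of ancestors into blocks and superblocks, counted from that corner. By stationarity and (5), the expected total error of all these superblocks is $O(t^{10}q^{-1/4}\sqrt m)=o(\lambda\sqrt m)$.

Apart from at most $t^{-4}\sqrt m$ edges, $\Gamma$ lies on one of these lines. Subadditivity and (6) give (a).

(b) There are boundedly many $n$, so fix one. Let $U=tY([v_i,v_{i+n}])/n\in[0,A]$. By (4) with $w=\varepsilon n$, and by Proposition 10(b),
$$\liminf\mathbb EU\ge A/(1+\kappa A).$$
The argument for (a), together with $Y\le X$, shows that $(U-1/\kappa)_+\to0$ in probability, hence in mean. Therefore
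$$\limsup\mathbb E(1/\kappa-U)_+\le\frac1{\kappa(1+\kappa A)}.$$
By Markov's inequality, the bound in (b) fails with limiting probability at most $1/(\delta(1+\kappa A))$. This event does not involve $A$, so we may let $A\to\infty$. ∎

## 6. Finite maps

By Theorem A, the tree $T$ and the disc $B$ are independent and uniform. Split a path of $Q$ at its visits to $T$. This shows that $d_Q$, restricted to $T$, is the distance in $T$ with shortcuts of length $d_B(x,y)$ between corners $x,y\in[0,2m]$.

Fix $\eta\in(0,1)$. Put $l=\lfloor\eta m\rfloor$, $K=[l,2m-l]$ and $w=\lceil\sqrt{m/t}\,\rceil$.

**Lemma 12.** *Consider events determined by the contour increments on $K$ and by the array $(d(x,y)\wedge w)_{x\in K,\,y\in[0,2m]}$. If their probability tends to one for $(W,H)$, then it tends to one for $(T,B)$.*

*Proof.* Let $a_h$ be the number of nonnegative walks of length $l$ from $0$ to $h$. By the Cauchy–Schwarz inequality, at most $\sum_ha_h^2=\mathrm{Cat}(l)$ Dyck paths have prescribed increments on $K$. Since
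$$\mathrm{Cat}(l)/\mathrm{Cat}(m)\le C_\eta2^{-(2m-2l)},$$
these increments have bounded density with respect to simple random walk. It remains to show that the arrays for $B$ and for $H$ are $o(1)$ apart in total variation.

In $H$, explore $w$ layers around $K$, filling in the holes. The resulting piece determines the array. By the proof of Lemma 3, it is glued inside $(0,2m)$ with probability tending to one. Let $v'$ be its number of new vertices, and let $2p'$ be its change of boundary length. We claim that $p'=o(m)$ and $v'=o(m^2)$ in probability.

Build each layer by taking the vertices of the current arc in turn, and peeling to the left of each until it leaves the boundary. Each vertex needs $O(1)$ steps in expectation.

The peeling steps are i.i.d. Their length increments are centred, with tail $O(y^{-3/2})$. By (F1), a Boltzmann disc of perimeter $j$ has more than $y\ge j^2$ inner vertices with probability $O(j^3y^{-3/2})$. So the vertex increments have tail $O(y^{-3/4})$.

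Choose $n_0$ with $mw\ll n_0\ll m^{3/2}$. During the first $n_0$ steps, the largest length change is $O(n_0^{2/3})=o(m)$ and the number of new vertices is $O(n_0^{4/3})=o(m^2)$, both in probability. So, with probability tending to one, all layers started by then start from arcs of length at most $3m$. Such layers use $O(mw)=o(n_0)$ steps in total in expectation. Hence the exploration ends before step $n_0$ with probability tending to one, and the claim follows.

The disc $B$ has $v=f-m+1$ inner vertices, and $m^2=O(v)$. It contains a given piece with probability $N(v-v',m+p')/N(v,m)$. For pieces as in the claim, (1) shows that this is $(1+o(1))\,12^{-v'}54^{p'}$. By (F2), this matches the probability in $H$. ∎

**Proof of Theorem 1.** Now let $W$ denote the contour function of $T$. We identify corners with their vertices. Fix $\delta>0$. By the convergence of the contour, we can choose $\eta$ so that
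$$\max_{y\notin K}W_y\le\delta\sqrt m,\qquad\operatorname{diam}(T,d_T)\le\sqrt m/\delta,\qquad W_m>3\delta\sqrt m$$
all hold outside an event whose limiting probability tends to $0$ with $\delta$. We work where they hold. A segment that stays above height $\delta\sqrt m$ then has all its traversals in $K$.

The thresholds in Proposition 11 are $O(\sqrt m/t)=o(w)$. Restrict its statements to segments with all traversals in $K$, and to shortcuts within $[0,2m]$. They then become events of the kind in Lemma 12, so they hold for $(T,B)$ with probability tending to one.

*Upper bound.* A tree path that stays at distance more than $\delta\sqrt m$ from the root consists of two such segments. By Proposition 11(a), its ends satisfy $d_Q\le\lambda d_T+2\delta\lambda\sqrt m$.

The law of $(T,B)$ is invariant under rotating the corner labels. So the same holds with the corner $m$ as root. The two excluded balls are disjoint, because $W_m>3\delta\sqrt m$. Hence every tree path splits, up to one edge, into at most two paths that each avoid one of the balls. Letting $\delta\to0$ gives
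$$\max_{u,v\in T}\big(d_Q(u,v)-\lambda d_T(u,v)\big)\le o(\lambda\sqrt m)\quad\text{in probability.}\tag{14}$$

*Lower bound.* Fix a corner $x=x(m)$. By stationarity, Proposition 11(b) applies to its line of ancestors. Take the largest multiple $n$ of $i$ with $W_x-i-n>\delta\sqrt m$. Then $x$ and the root lie on opposite sides of the corresponding segment, so
$$d_Q(x,0)\ge(1-\delta)\lambda\,(W_x-3\delta\sqrt m).$$
This is trivial if there is no such positive $n$. Let $\delta\to0$ and use rotation invariance. For each deterministic pair of corners we get
$$d_Q(x,y)\ge\lambda d_T(x,y)-o(\lambda\sqrt m)\quad\text{in probability.}$$

Apply this to all pairs among $N$ equally spaced corners. By the convergence of the contour, for large fixed $N$ every vertex of $T$ is within $d_T$-distance $\delta\sqrt m$ of one of them, with probability at least $1-\delta$. The triangle inequality and (14) then extend the lower bound to all pairs at once, with an extra error $4\delta\lambda\sqrt m$. Since $\delta$ is arbitrary, this and (14) prove the theorem. ∎

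## References

- [AC] O. Angel, N. Curien, *Percolations on random maps I: half-plane models*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015). arXiv:1301.5311.
- [An] O. Angel, *Growth and percolation on the uniform infinite planar triangulation*, Geom. Funct. Anal. 13 (2003).
- [BCFS] J. Bettinelli, N. Curien, L. Fredes, A. Sepúlveda, *Scaling limit of random plane quadrangulations with a simple boundary, via restriction*, arXiv preprint (2021).
- [BG] J. Bouttier, E. Guitter, *Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop*, J. Phys. A 42 (2009), 465208.
- [CC] A. Caraceni, N. Curien, *Self-avoiding walks on the UIPQ*. arXiv:1609.00245.
- [CM] N. Curien, G. Miermont, *Uniform infinite planar quadrangulations with a boundary*, Random Structures Algorithms 47 (2015), 30–58.
- [FS1] L. Fredes, A. Sepúlveda, *Tree-decorated planar maps*. arXiv:1901.04981.
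- [FS2] L. Fredes, A. Sepúlveda, *On the triviality of the shocked map*. arXiv:2309.05540.
- [LG] J.-F. Le Gall, *Random trees and applications*, Probab. Surveys 2 (2005), 245–311.
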